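# A short proof of the Kupin–Naboko theorems on block Jacobi matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupin and Naboko proved two theorems showing that an unbounded block Jacobi matrix has discrete spectrum on a half-line. We prove both, including the eigenvalue bound and for every self-adjoint extension, from one elementary inequality. The proof does not square the operator and uses no Schur complements or calculus modulo finite-rank operators. It also gives a sharp eigenvalue bound and an "$n$-step" version of the first theorem.

## 1. The theorems

Let $A_n,B_n$ ($n\ge1$) be complex $d\times d$ matrices, with $A_n$ invertible and $B_n$ Hermitian. Let $F\subset\ell^2(\mathbb N;\mathbb C^d)$ be the space of finitely supported sequences. Define $J_{\min}$ on $F$ by

$$(J_{\min}u)_n=A_{n-1}^*u_{n-1}+B_nu_n+A_nu_{n+1},$$

where the first term is absent for $n=1$. This operator is symmetric. Its deficiency indices are at most $d$, since a solution of the eigenvalue recurrence is determined by $u_1$. As in [KN], we assume that the two indices are equal, and we denote their common value by $\nu$. Throughout, $J$ is **any** self-adjoint extension of $J_{\min}$.

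Let $n(a,b)$ be the rank of the spectral projection of $J$ for the open interval $(a,b)$. If $n(c,b)<\infty$ for every $b>c$, then the spectrum in $(c,\infty)$ is discrete and has no finite accumulation point, not even $c$.

We write $B_{2k-1}\to+\infty$ if for each real $b$ there is $N(b)\in\mathbb N$ such that $B_{2k-1}\ge b$ for all $k\ge N(b)$.

**Theorem A** ([KN, Theorem 2.1]). *Suppose that $B_{2k-1}\to+\infty$ and that $B_{2k}\le c$ for all $k\ge N_0$. Then the spectrum of $J$ in $(c,\infty)$ is discrete and accumulates only at $+\infty$. Moreover, for every $b>c$,*

$$n(c,b)\le d\,\max\{2N_0,\;2N(b)-1\}+\nu. \tag{1}$$

For the second theorem, let $f(t)=t^{-1/2}$ for $t>0$ and $f(t)=0$ for $t\le0$. Put

$$R_n=f(B_n),\qquad \gamma_n=\|R_nA_nR_{n+1}\|=\|R_{n+1}A_n^*R_n\|.$$

The matrix $R_n$ is written $(B_n^{-1/2})_\oplus$ in [KN]. It equals $B_n^{-1/2}$ when $B_n$ is positive definite.

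**Theorem B** ([KN, Theorem 3.2]). *Suppose that $B_{2k-1}\to+\infty$, that $\|R_{2k}\|\to0$, and that*

$$\limsup_{k\to\infty}\gamma_{2k-1}+\limsup_{k\to\infty}\gamma_{2k}<1.$$

*Then the spectrum of $J$ in $(0,\infty)$ is discrete.*

## 2. Previous work and what is new

Damanik and Naboko [DN, Section 5] treated a scalar model with power-like entries and $B_{2k}=0$. They expanded $(J-a)^2-a^2$ as a $2\times2$ operator matrix over the odd and even sites and estimated its cross terms.

Kupin and Naboko extend this computation to prove Theorem A. Their proof of Theorem B starts from the same expansion and has three further stages:

1. a Schur–Frobenius lemma modulo finite-rank operators [KN, Lemma 1.4];
2. a chain of estimates for a Schur complement, assuming that the diagonal is invertible [KN, Theorem 3.1];
3. a separate argument removing that assumption.

I know of no other proof of either theorem in this generality. Related criteria of Chihara [C], Cojuhari–Janas [CJ] and Budyka–Malamud [BM] give discreteness of the whole spectrum when the diagonal dominates the off-diagonal entries. They do not cover Theorems A and B, which allow a half-line of essential spectrum.

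The proof below pairs $(J-\lambda)(x+y)$ with $x-y$, so that the cross terms cancel and need no estimate. This device is classical. It explains why a gap between two ordered parts of a spectrum survives off-diagonal perturbations; see Davis–Kahan [DK] and, for unbounded operators, [MS], [V] and [GKMV]. The unbounded results carry domain hypotheses. For instance, [MS, Theorem 1] requires the perturbation to be defined on the domain of the diagonal part and the sum to be essentially self-adjoint. Neither need hold here. We use none of these results and prove the inequality we need directly on $F$. The dimension count that follows it is the standard variational argument, also used in [DN] and [KN].

**What is new** is the resulting proof of Theorems A and B. For Theorem A, the pairing replaces the whole computation with $(J-a)^2$. For Theorem B, the key step is to split the space by the *sign of the diagonal blocks* instead of the parity of the sites. The hypothesis then becomes ordinary diagonal dominance on the positive part, and all three further stages disappear. Section 5 records three strengthenings that follow from the same argument.

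We use two textbook facts about unbounded operators. One is the spectral theorem. The other is von Neumann's formula, by which $D(\overline{J_{\min}})$ has codimension $\nu$ in $D(J)$ [RS, Section X.1].

## 3. A counting lemma

**Lemma.** *Let $a<b$, and let $X,Y\subset F$ be mutually orthogonal subspaces such that*

$$\langle Jx,x\rangle\ge b\|x\|^2\quad(x\in X),\qquad \langle Jy,y\rangle\le a\|y\|^2\quad(y\in Y).$$

*If $X+Y$ has finite codimension $m$ in $F$, then $n(a,b)\le m+\nu$.*

*Proof.* Put $T=J-\frac{a+b}2$ and $r=\frac{b-a}2$. Let $u=x+y$ with $x\in X$ and $y\in Y$. Then $\|x-y\|=\|u\|$. Since $T$ is symmetric, $\langle Ty,x\rangle-\langle Tx,y\rangle$ is purely imaginary. Hence

$$\|Tu\|\,\|u\|\ \ge\ \operatorname{Re}\langle T(x+y),x-y\rangle\ =\ \langle Tx,x\rangle-\langle Ty,y\rangle\ \ge\ r\|u\|^2 .$$

Thus $\|Tu\|\ge r\|u\|$ on $X+Y$, and therefore on its closure $L$ in the graph norm of $J$.

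Write $F=X+Y+Z$ with $\dim Z=m$. The space $L+Z$ is closed in the graph norm, because $Z$ is finite-dimensional. It contains $F$, so it contains $D(\overline{J_{\min}})$. Hence $L$ has codimension at most $m+\nu$ in $D(J)$.

The spectral subspace of $J$ for $(a,b)$ lies in $D(J)$, and its nonzero vectors satisfy $\|Tu\|<r\|u\|$. It therefore meets $L$ only in $0$, so its dimension is at most $m+\nu$. ∎

## 4. Proofs of the theorems

For $u\in F$ we have

$$\langle Ju,u\rangle=\sum_n\langle B_nu_n,u_n\rangle+2\operatorname{Re}\sum_n\langle A_nu_{n+1},u_n\rangle. \tag{2}$$

The second sum vanishes if the support of $u$ contains no two consecutive integers.

**Proof of Theorem A.** Fix $b>c$ and put $M=\max\{2N_0,2N(b)-1\}$. Let $X$ consist of the vectors in $F$ supported on odd $n>M$, and $Y$ of those supported on even $n>M$. By (2),

$$\langle Jx,x\rangle\ge b\|x\|^2\quad(x\in X),\qquad \langle Jy,y\rangle\le c\|y\|^2\quad(y\in Y).$$

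These spaces are orthogonal, and $X+Y$ has codimension $dM$ in $F$. The Lemma gives (1), so the spectrum in $(c,\infty)$ is discrete with no finite accumulation point. It does accumulate at $+\infty$: applying (2) to vectors supported at one odd site shows that $J$ is unbounded above. ∎

**Proof of Theorem B.** Fix $b>0$. The hypotheses give $\|R_n\|\to0$ and $\limsup_n(\gamma_{n-1}+\gamma_n)<1$. Choose $M\ge1$ such that $B_n$ is positive definite for all odd $n>M$, and

$$1-\gamma_{n-1}-\gamma_n\ \ge\ b\,\|R_n\|^2\qquad\text{for all }n>M. \tag{3}$$

The spaces $\operatorname{Ran}R_n$ and $\operatorname{Ker}R_n$ are the spectral subspaces of $B_n$ for $(0,\infty)$ and $(-\infty,0]$. Set

$$X=\{x\in F:\ x_n=0\text{ for }n\le M,\ \ x_n\in\operatorname{Ran}R_n\text{ for }n>M\},$$

$$Y=\{y\in F:\ y_n=0\text{ for }n\le M,\ \ y_n\in\operatorname{Ker}R_n\text{ for }n>M\}.$$

These spaces are orthogonal, and $X+Y$ has codimension $dM$ in $F$.

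Every $y\in Y$ is supported on even sites, so (2) gives $\langle Jy,y\rangle=\sum_n\langle B_ny_n,y_n\rangle\le0$.

For $x\in X$, write $x_n=R_nw_n$ with the unique $w_n\in\operatorname{Ran}R_n$. Since $R_nB_nR_n$ is the orthogonal projection onto $\operatorname{Ran}R_n$, we have $\langle B_nx_n,x_n\rangle=\|w_n\|^2$. Also

$$2\,|\langle A_nx_{n+1},x_n\rangle|=2\,|\langle R_nA_nR_{n+1}w_{n+1},w_n\rangle|\le\gamma_n\big(\|w_n\|^2+\|w_{n+1}\|^2\big).$$

By (2) and (3),

$$\langle Jx,x\rangle\ \ge\ \sum_{n>M}(1-\gamma_{n-1}-\gamma_n)\|w_n\|^2\ \ge\ b\sum_{n>M}\|R_n\|^2\|w_n\|^2\ \ge\ b\|x\|^2 .$$

The Lemma gives $n(0,b)\le dM+\nu<\infty$. Since $b>0$ was arbitrary, the theorem follows. ∎

## 5. Three strengthenings

Nothing in this section is needed for the proofs above.

### 5.1. A sharp eigenvalue bound

For a Hermitian matrix $B$, let $\#(B<b)$ and $\#(B>a)$ be the numbers of its eigenvalues below $b$ and above $a$, counted with multiplicity.

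**Proposition 1.** *For every $J$ as in Section 1 and all $a<b$,*

$$n(a,b)\ \le\ \sum_{k\ge1}\#(B_{2k-1}<b)+\sum_{k\ge1}\#(B_{2k}>a)+\nu. \tag{4}$$

*Proof.* We may assume that both sums are finite. Let $X$ consist of the $x\in F$ supported on odd sites, with each $x_n$ in the spectral subspace of $B_n$ for $[b,\infty)$. Let $Y$ consist of the $y\in F$ supported on even sites, with each $y_n$ in the spectral subspace of $B_n$ for $(-\infty,a]$. By (2), the Lemma applies, and the codimension of $X+Y$ is the total of the two sums. ∎

Under the hypotheses of Theorem A, this improves (1) to

$$n(c,b)\le d\,\big(N(b)+N_0-2\big)+\nu,$$

which is asymptotically half as large as $b\to\infty$.

Equality in (4) can hold for arbitrarily large $b$. Take $d=1$, $A_n=\frac14$, $B_{2k-1}=k$ and $B_{2k}=0$. Then $\nu=0$, because $J_{\min}$ is a bounded symmetric perturbation of a real diagonal matrix. For the standard basis vectors $e_n$ we have $\|(J-k)e_{2k-1}\|\le\sqrt2/4<\frac12$, so each interval $(k-\frac12,k+\frac12)$ meets the spectrum. Thus $n(0,p+\frac12)\ge p$ for every $p\in\mathbb N$, and the right side of (4) for this interval is exactly $p$.

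### 5.2. Theorem B without parity

**Proposition 2.** *Suppose that $\|R_n\|\to0$ and $\limsup_n(\gamma_{n-1}+\gamma_n)<1$. Suppose also that, for all large $n$, at least one of $B_n$ and $B_{n+1}$ is positive definite. Then $n(0,b)<\infty$ for every $b>0$.*

*Proof.* Choose $M$ so that (3) and the positivity assumption hold for all $n>M$. Define $X$ and $Y$ as in the proof of Theorem B. The support of a vector $y\in Y$ contains no two consecutive integers, so (2) again gives $\langle Jy,y\rangle\le0$. The rest of that proof is unchanged. ∎

### 5.3. An $n$-step version of Theorem A

Kupin and Naboko show that the direct analogue of Theorem A fails when the diagonal tends to $+\infty$ only at every third site. They ask for an "$n$-step" version under additional assumptions [KN, Section 4.4]. The Lemma gives one, with arbitrary and possibly varying steps.

**Proposition 3.** *Let $(n_k)$ be positive integers with $n_{k+1}\ge n_k+2$, and suppose that $B_{n_k}\to+\infty$. Let $C_k$ be the finite principal submatrix of $J$ on the sites $n_k<n<n_{k+1}$. If $C_k\le c$ for all large $k$, then $n(c,b)<\infty$ for every $b>c$.*

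*Proof.* Choose $K$ such that $B_{n_k}\ge b$ and $C_k\le c$ for all $k\ge K$. Let $X$ consist of the vectors in $F$ supported on $\{n_k:k\ge K\}$, and $Y$ of those supported on the remaining sites $n>n_K$.

By (2), $\langle Jx,x\rangle\ge b\|x\|^2$ on $X$. For $y\in Y$, let $y^{(k)}$ be its restriction to the sites $n_k<n<n_{k+1}$. Then (2) gives

$$\langle Jy,y\rangle=\sum_{k\ge K}\langle C_ky^{(k)},y^{(k)}\rangle\le c\|y\|^2 .$$

The Lemma yields $n(c,b)\le d(n_K-1)+\nu$. ∎

No bound is imposed on the couplings $A_{n_k-1}$ and $A_{n_k}$. For $n_k=2k-1$ we have $C_k=B_{2k}$, which is the setting of Theorem A. For $n_k=3k$ and $B_{3k+1}=B_{3k+2}=0$, the condition $C_k\le c$ reads $\|A_{3k+1}\|\le c$. In the three-step setting of [KN], it therefore suffices that this one subsequence of off-diagonal entries be bounded.
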